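\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\rin}{\rho_{\rm init}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title{Hydrodynamic limit by optimal stopping\\
in a particle system with topological interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider independent random walks in $[0,\eps^{-1}]\cap\mathbb Z$, with births at
the origin and deaths at the rightmost occupied site, both at rate $j\eps$. Carinci,
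De Masi, Giardin\`a and Presutti proved that this system has a hydrodynamic limit and
characterized it by upper and lower barriers.

We give a short and self-contained proof of their theorems. The limiting mass to the
right of a point is the value of an optimal stopping problem for one Brownian motion.
To show this we solve the linear heat equation with a sink on the trajectory of the
rightmost particle, and apply the optional stopping theorem to its solution. No
couplings, auxiliary particle systems or estimates on correlations are needed. The
convergence is uniform on bounded time intervals, and the barriers arise by rounding
the cost of the stopping problem.
\end{abstract}

\section{Introduction and model definition}

Our starting point is the paper \cite{CDGP} of Carinci, De Masi, Giardin\`a and
Presutti, which introduces the model below and establishes its hydrodynamic limit.
The model and the barriers are theirs, and so are the theorems, apart from the
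additions listed in Section \ref{sec:results}. Our purpose is to give a simpler proof.

Fix $j>0$, let $\eps^{-1}$ be a positive integer and set
$\Lambda_\eps=\{0,1,\dots,\eps^{-1}\}$. A configuration is an element
$\xi\in\mathbb N^{\Lambda_\eps}$, with $\xi(x)$ particles at $x$. If $\xi\neq0$ we
write $R_\xi=\max\{x:\xi(x)>0\}$ for its edge. Let $\one_x$ be the configuration with a
single particle, located at $x$. The process $(\xi_t)_{t\ge0}$ has generator
$L=L^0+L_b+L_a$, where
\begin{align*}
L^0f(\xi)&=\frac12\sum_{x,y\in\Lambda_\eps:\,|x-y|=1}
   \xi(x)\,\big[f(\xi-\one_x+\one_y)-f(\xi)\big],\\
L_bf(\xi)&=j\eps\,\big[f(\xi+\one_0)-f(\xi)\big],\\
L_af(\xi)&=j\eps\,\big[f(\xi-\one_{R_\xi})-f(\xi)\big]\quad\text{if }\xi\ne0,
\qquad L_af(0)=0 .
\end{align*}
The interaction is all in $L_a$. It is called topological because it selects a particle
by its rank. The following points place our argument among the earlier ones.

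\begin{itemize}
\item \emph{Barriers.} In \cite{CDGP}, which builds on \cite{DFP}, the process is
coupled with two others where births and deaths occur only on a time grid of mesh
$\delta$. The limits of these two processes are found by duality and fourth moment
estimates, and regularity bounds uniform in $\delta$ then allow $\delta\to0$. The
scheme is developed in the monograph \cite{book} and adapted to branching systems in
\cite{DFPS,bees}.

\item \emph{Later methods.} For diffusions on $\mathbb R$ with injection, branching and
selection, Atar \cite{Atar} treats the removed mass as the source term of a linear
equation, subject to a complementarity condition; see also \cite{AB}. Convergence
follows from tightness and a uniqueness theorem, which in \cite{Atar} is proved with
barriers. B\'erard and Fr\'enais \cite{BF} couple a branching system with one killed on
a deterministic curve, whose existence comes from the inverse first-passage problem.
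These works concern other models and are more general in other directions. We share
with \cite{Atar} the view of the removals as a source term.

\item \emph{Obstacle problems and optimal stopping.} Formally, the limiting mass
$U(r,t)$ to the right of $r$ solves
$\partial_tU=\frac12\partial_r^2U-j\one_{U>0}$. This is the oxygen consumption
equation of Crank and Gupta \cite{CG}, and the link between such free boundary problems
and optimal stopping is classical \cite{vM,PS}. An obstacle problem for the integrated
density is used in \cite{BBNP} for a branching model. The closest precedent we know
for our formula is due to Ekstr\"om and Janson \cite{EJ}, who express the distribution
function in the inverse first-passage problem as the value of a stopping problem and
study its time discretization.

\item \emph{What is done here.} The usual verification argument of optimal stopping
\cite{PS} tolerates errors in the sup norm, and it requires no regularity of the
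candidate boundary. We may therefore use as candidate the trajectory of the rightmost
particle itself, one realization at a time. To our knowledge this step is new. It
takes the place of the couplings, of the limit $\delta\to0$, and of the tightness and
uniqueness arguments mentioned above.
\end{itemize}

We use no result from these papers. The tools are Dynkin's formula, Doob's inequality,
optional stopping, the standard formulas for Brownian motion in an interval, and the
theorems of Weierstrass and Ascoli--Arzel\`a.

\section{Main results}\label{sec:results}

We identify a function $u$ on $[0,1]$ with the measure $u(r)\,dr$ and write $D_r$ for
the Dirac mass at $r$. For a finite signed measure $\nu$ on $[0,1]$ and a
configuration $\xi$ we set
\[
\nu(\phi)=\int\phi\,d\nu,\qquad F(r;\nu)=\nu([r,1]),\qquad
F_\eps(x;\xi)=\sum_{y\ge x}\xi(y).
\]
The Green function of $\partial_t-\frac12\partial_r^2$ in $[0,1]$ with Neumann
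conditions is
\begin{equation}\label{green}
G_t(r,y)=1+2\sum_{k\ge1}e^{-\la_kt}\phi_k(r)\phi_k(y),\qquad
\phi_k(r)=\cos(\pi kr),\quad \la_k=\frac{\pi^2k^2}{2}.
\end{equation}
We write $G_t*\nu(r)=\int G_t(r,y)\,\nu(dy)$ for $t>0$, and $G_0*\nu=\nu$.

\subsection*{\em Hydrodynamic limit.}

\begin{definition}[Initial data]\label{def:init}
We fix $\rin\in L^\infty([0,1],\mathbb R_+)$ and put $U_0(r)=F(r;\rin)$. For each
$\eps$ the process starts from a configuration $\xi=\xi^{(\eps)}$, and we assume that
\begin{equation}\label{init}
\lim_{\eps\to0}\;\max_{x\in\Lambda_\eps}\big|\eps F_\eps(x;\xi)-U_0(\eps x)\big|=0 .
\end{equation}
Its law and expectation are denoted by $P^{(\eps)}_\xi$ and $E^{(\eps)}_\xi$.
\end{definition}

\noindent{\bf Remark.} Such configurations always exist: take
$F_\eps(x;\xi)=\lfloor\eps^{-1}U_0(\eps x)\rfloor$. In \cite{CDGP} it is assumed that
the averages of $\xi$ and $\rin$ differ by at most $\eps^{a}$ on every block of
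$\ell=\lfloor\eps^{-b}\rfloor$ sites, with $a=1/20$ and $b=9/10$. This implies
\eqref{init}. Indeed, splitting $\{x,\dots,\eps^{-1}\}$ into full blocks and a part of
one block, we bound the maximum in \eqref{init} by
$(1+\eps)\eps^a+\eps\ell(\|\rin\|_\infty+\eps^a)$. We do not need the further
assumption of \cite{CDGP} on the initial edge.

\begin{definition}[The stopping problem]\label{def:U}
Under $\PP_r$, $r\in[0,1]$, let $(B_s)_{s\ge0}$ be a standard Brownian motion started
at $r$ and stopped at the first time $\tau$ when it is in $\{0,1\}$. Let
$(\mathcal F_s)$ be its filtration. For $t\ge0$ we define
\begin{equation}\label{U}
U(r,t)=\sup_{\si}\;\EE_r\Big[U_0(B_t)\,\one_{\si=t}-j\,(\si\wedge\tau)\Big],
\end{equation}
the supremum being over the stopping times $\si$ with values in $[0,t]$.
\end{definition}

In words, a player pays at rate $j$ while $B$ is in $(0,1)$. The player may quit at any
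moment with no reward, or stay until time $t$ and collect $U_0(B_t)$.

\begin{theorem}[Existence of hydrodynamic limit]\label{thm:hydro}
There is a continuous function $\rho\ge0$ on $[0,1]\times(0,\infty)$, depending only on
$\rin$ and $j$, such that
\begin{equation}\label{rhoU}
F(r;\rho(\cdot,t))=U(r,t),\qquad \lim_{t\to0}F(r;\rho(\cdot,t))=F(r;\rin),
\qquad r\in[0,1].
\end{equation}
Set $\rho(\cdot,0)=\rin$. For initial configurations as in Definition \ref{def:init}
and all $T,\zeta>0$,
\begin{equation}\label{hydro}
\lim_{\eps\to0}P^{(\eps)}_\xi\Big[\sup_{t\le T}\max_{x\in\Lambda_\eps}
\big|\eps F_\eps(x;\xi_{\eps^{-2}t})-F(\eps x;\rho(\cdot,t))\big|\le\zeta\Big]=1 .
\end{equation}
If $\rin$ is continuous, then $\rho$ is continuous on $[0,1]\times[0,\infty)$.
\end{theorem}

This contains Theorem 2.1 of \cite{CDGP} (we use the numbering of the arXiv version).
The additions are the formula \eqref{U}, the weaker assumption \eqref{init} and the
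supremum over $t$.

\subsection*{\em The free boundary problem.}

The formal limit of the particle system is
\begin{equation}\label{fbp}
\frac{\partial\rho}{\partial t}=\frac12\frac{\partial^2\rho}{\partial r^2}
+jD_0-jD_{R_t},
\end{equation}
where $R_t$ is the right end of the support of $\rho(\cdot,t)$. In \cite{CDGP} this
equation is given a meaning through the following objects. For positive measures,
$\nu\le\nu'$ means that $F(r;\nu)\le F(r;\nu')$ for all $r\in[0,1]$.

\begin{definition}[Barriers]\label{def:barriers}
For a density $u\ge0$ with $F(0;u)>j\delta>0$, the cut and paste operator is
\[
K^{(\delta)}u=j\delta D_0+\one_{[0,R_\delta(u)]}\,u,\qquad
R_\delta(u)=\inf\{r:F(r;u)=j\delta\}.
\]
We call $\delta$ admissible if $0<j\delta<F(0;\rin)$. For such $\delta$ we set
$S^{(\delta,\pm)}_0=\rin$ and, for $n\ge1$,
\[
S^{(\delta,-)}_{n\delta}=K^{(\delta)}\big(G_\delta*S^{(\delta,-)}_{(n-1)\delta}\big),
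\qquad
S^{(\delta,+)}_{n\delta}=G_\delta*\big(K^{(\delta)}S^{(\delta,+)}_{(n-1)\delta}\big).
\]
Both operations conserve mass, so the recursion is well defined. A function $u(r,t)$
\emph{separates the barriers} if
$S^{(\delta,-)}_{n\delta}\le u(\cdot,n\delta)\le S^{(\delta,+)}_{n\delta}$ for all
admissible $\delta$ and all $n\ge0$.
\end{definition}

\begin{theorem}[Characterization of hydrodynamic limit]\label{thm:char}
Let $F(0;\rin)>0$. Then the function $\rho$ of Theorem \ref{thm:hydro} separates the
barriers. In particular $S^{(\delta,-)}_t\le S^{(\delta',+)}_t$ whenever $\delta,\delta'$
are admissible and $t\in\delta\mathbb N\cap\delta'\mathbb N$. If $u$ also separates the
barriers, then $u(\cdot,t)=\rho(\cdot,t)$ almost everywhere, for every $t$.
\end{theorem}

Since $\rin$ is arbitrary, this and the regularity in Theorem \ref{thm:hydro} give
Theorems 2.2, 2.3 and 2.4 of \cite{CDGP}.

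\subsection*{\em Further results.}

We also recover the remaining main result of \cite{CDGP}, Theorem 2.5, with an explicit
time interval.

\begin{theorem}[Profiles without an edge]\label{thm:noedge}
Suppose that $F(r;\rin)\ge\alpha(1-r)$ for some $\alpha>0$ and all $r$. Then for
$0<t\le \pi\alpha^2/(32j^2)$ we have $\rho(1,t)\ge\alpha/2$ and
\[
\rho(r,t)=G_t*\rin(r)+j\int_0^t\big[G_s(r,0)-G_s(r,1)\big]\,ds .
\]
\end{theorem}

\subsection*{\em Strategy of proof.}

When the path $R$ is prescribed, \eqref{fbp} is linear. Call $\rho^R$ its solution,
which may change sign, and $V^R(r,t)$ the integral of $\rho^R(\cdot,t)$ over $[r,1]$.
The proof rests on two facts.

The first is deterministic. If, up to an error $\eta$, the function $V^R$ is non
negative and vanishes to the right of $R$, then it is within $\eta$ of $U$.

The second concerns the particles. If $R$ is the rescaled trajectory of the rightmost
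particle, then the empirical measure is close to $\rho^R$. This is a linear statement,
because the removal terms in the two evolutions are identical and cancel.

The empirical measure is non negative and has no mass to the right of $R$. So the second
fact supplies the hypothesis of the first, and \eqref{hydro} follows. The regularity of
$\rho$ is inherited from $\rho^R$, whose cosine series converges uniformly in $R$.

\subsection*{\em Sections content.}

The first fact is proved in Section \ref{sec:linear} and the second in Section
\ref{sec:particles}. Section \ref{sec:barriers} compares $U$ with the barriers; it is
needed only for Theorem \ref{thm:char}. In Section \ref{sec:hydro} we deduce the three
theorems.

\section{The evolution with a prescribed edge}\label{sec:linear}

\begin{definition}[The linear evolution]
A \emph{path} is a Borel function $R:[0,\infty)\to[0,1]$. For any path we set
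\begin{gather*}
w^R(r,t)=j\int_0^t\big[G_{t-s}(r,0)-G_{t-s}(r,R_s)\big]\,ds,\\
\rho^R(\cdot,t)=G_t*\rin+w^R(\cdot,t),\qquad V^R(r,t)=F(r;\rho^R(\cdot,t)).
\end{gather*}
\end{definition}

\begin{lemma}[Equicontinuity]\label{lem:reg}
The functions $w^R$, as $R$ ranges over all paths, are equicontinuous on
$[0,1]\times[0,\infty)$, and $|w^R|\le 4j/3$. Thus
$|\rho^R|\le C_0:=\|\rin\|_\infty+4j/3$. For $k\ge0$ the coefficient
$Y_k(t)=\int_0^1\phi_k(r)\rho^R(r,t)\,dr$ satisfies
\begin{equation}\label{Y}
Y_k(t)=Y_k(0)+\int_0^t\big[-\la_kY_k(s)+j-j\phi_k(R_s)\big]\,ds .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} By \eqref{green} and $\sum_{k\ge1}\la_k^{-1}=1/3$,
\[
w^R(r,t)=2j\sum_{k\ge1}a_k(t)\phi_k(r),\qquad
a_k(t)=\int_0^te^{-\la_k(t-s)}\big[1-\phi_k(R_s)\big]\,ds\in[0,2/\la_k].
\]
This gives the bound on $w^R$ and shows that the series converges uniformly in
$(r,t,R)$. Almost everywhere $a_k'=-\la_ka_k+1-\phi_k(R_t)\in[-2,2]$, so each term is
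Lipschitz in $(r,t)$ with a constant independent of $R$. Equicontinuity follows.
Finally $Y_k(t)=e^{-\la_kt}Y_k(0)+ja_k(t)$, with $\la_0=0$ and $a_0=0$, and this gives
\eqref{Y}. \qed

\medskip

The next lemma is an instance of Siegmund's duality between reflection and absorption
\cite{Sieg}. We include the computation.

\begin{lemma}[Duality]\label{lem:dual}
If $\nu$ is a finite measure with no atom at $1$, then
\begin{equation}\label{dual}
F(r;G_t*\nu)=\EE_r\big[F(B_t;\nu)\big].
\end{equation}
For every path $R$ the function $V^R$ is continuous on $[0,1]\times[0,\infty)$, and
\begin{equation}\label{FK}
V^R(r,t)=\EE_r\Big[U_0(B_t)-j\int_0^{t\wedge\tau}\one_{B_s\le R_{t-s}}\,ds\Big].
\end{equation}
\end{lemma}

\noindent{\bf Proof.} We claim that for $t>0$ and $r,y\in[0,1]$,
\begin{equation}\label{dual0}
\int_r^1G_t(z,y)\,dz=\PP_r\big[B_t\le y,\ B_t<1\big].
\end{equation}
The function $f(z)=\one_{z\le y,\,z<1}-(1-z)$ vanishes at $0$ and $1$, and
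$\int_0^1f(z)\sin(\pi kz)\,dz=-\phi_k(y)/(\pi k)$. Moreover $\EE_r[1-B_t]=1-r$, and in
$(0,1)$ the law of $B_t$ has density
$2\sum_{k\ge1}e^{-\la_kt}\sin(\pi kr)\sin(\pi kz)$. Hence the right hand side of
\eqref{dual0} equals
\[
1-r+\EE_r[f(B_t)]=1-r-2\sum_{k\ge1}e^{-\la_kt}\,\frac{\sin(\pi kr)}{\pi k}\,\phi_k(y).
\]
By \eqref{green} so does the left hand side.

Integrating \eqref{dual0} against $\nu(dy)$ we get \eqref{dual}. From \eqref{dual0} we
also get
\[
\int_r^1\big[G_s(z,0)-G_s(z,R_{t-s})\big]\,dz=-\PP_r\big[\tau>s,\ B_s\le R_{t-s}\big],
\]
and \eqref{FK} follows. The function $V^R$ is $C_0$-Lipschitz in $r$. It is continuous
in $t$ because it equals $\EE_r[U_0(B_t)]+\int_r^1w^R(z,t)\,dz$ and $U_0$ is
continuous. \qed

\medskip

We come to the main step.

\begin{proposition}[Stability]\label{prop:stab}
Let $R$ be a path, $T>0$ and $\eta\ge0$. Suppose that for all $r\in[0,1]$ and $t\le T$,
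\begin{equation}\label{hyp}
V^R(r,t)\ge-\eta,\qquad\text{and}\qquad V^R(r,t)\le\eta\ \text{ if }\ r>R_t .
\end{equation}
Then $|V^R-U|\le\eta$ on $[0,1]\times[0,T]$.
\end{proposition}

\noindent{\bf Proof.} Fix $r$ and $t\le T$. By \eqref{FK} and the Markov property,
\[
N_s=V^R(B_s,t-s)-j\int_0^{s\wedge\tau}\one_{B_u\le R_{t-u}}\,du,\qquad 0\le s\le t,
\]
equals $\EE_r[N_t\,|\,\mathcal F_s]$. It is thus a bounded continuous martingale, and
for every stopping time $\si\le t$,
\begin{equation}\label{stop}
V^R(r,t)=\EE_r\Big[V^R(B_\si,t-\si)-j\int_0^{\si\wedge\tau}\one_{B_u\le R_{t-u}}\,du\Big].
\end{equation}

$\bullet$ \emph{Lower bound.} Since $V^R(\cdot,0)=U_0$, the first condition in
\eqref{hyp} gives $V^R(B_\si,t-\si)\ge U_0(B_t)\one_{\si=t}-\eta$. The integral in
\eqref{stop} is at most $\si\wedge\tau$. Taking the supremum over $\si$ we obtain
$V^R(r,t)\ge U(r,t)-\eta$.

$\bullet$ \emph{Upper bound.} Let $\si$ be the first $s\in[0,t]$ such that
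$V^R(B_s,t-s)\le\eta$, and $\si=t$ if there is none. By continuity $\si$ is a stopping
time and $V^R(B_\si,t-\si)\le U_0(B_t)\one_{\si=t}+\eta$. For $u<\si$ we have
$V^R(B_u,t-u)>\eta$, so the second condition in \eqref{hyp} forces $B_u\le R_{t-u}$.
The integral in \eqref{stop} is therefore equal to $\si\wedge\tau$, and
$V^R(r,t)\le U(r,t)+\eta$. \qed

\section{Comparison with the particle process}\label{sec:particles}

We place the site $x$ at the point $r_x=(x+\frac12)/(\eps^{-1}+1)$, so that
$|r_x-\eps x|\le\eps$. With this choice the cosines $\phi_k$ are exact eigenfunctions of
the reflected walk.

\begin{definition}[Empirical measure and edge]
We set
\[
\mu_t=\eps\sum_{x\in\Lambda_\eps}\xi_{\eps^{-2}t}(x)\,D_{r_x}.
\]
We let $R^\eps_t$ be the largest point of the support of $\mu_t$, with $R^\eps_t=0$ if
$\mu_t=0$. Given $T>0$ we define
\[
\eta_\eps=\sup_{t\le T}\,\sup_{r\in[0,1]}\big|F(r;\mu_t)-V^{R^\eps}(r,t)\big| .
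\]
\end{definition}

\begin{proposition}[Linear approximation]\label{prop:lin}
For every $T>0$, $\ \lim_{\eps\to0}E^{(\eps)}_\xi[\eta_\eps]=0$.
\end{proposition}

\noindent{\bf Proof.} We shorten $E^{(\eps)}_\xi$ to $E$ and write
$\|g\|=\sup_{t\le T}|g(t)|$. Put
\[
X_k(t)=\mu_t(\phi_k),\qquad \theta_t=\mu_t-\rho^{R^\eps}(r,t)\,dr .
\]
The total mass $X_0(t)$, $t\le T$, is at most $X_0(0)$ plus $\eps$ times the number of
births, which is Poisson with mean $jT/\eps$. Hence $X_0$ has all moments and
\begin{equation}\label{mass}
E\|X_k\|\le E\|X_0\|\le X_0(0)+jT\le c ,
\end{equation}
with $c$ independent of $\eps$ by \eqref{init}.

\smallskip
$\bullet$ \emph{The equation for one mode.} Extend the definition of $r_x$ to $x=-1$
and $x=\eps^{-1}+1$. As $\phi_k$ is even about $0$ and about $1$, we have
$\phi_k(r_{-1})=\phi_k(r_0)$ and $\phi_k(r_{\eps^{-1}+1})=\phi_k(r_{\eps^{-1}})$. So the
suppressed jumps may be included in $L^0$ without changing its action on $X_k$. For all
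$x\in\Lambda_\eps$,
\[
\frac{\phi_k(r_{x+1})+\phi_k(r_{x-1})-2\phi_k(r_x)}{2\eps^2}=-\la_k^\eps\,\phi_k(r_x),
\qquad \la_k^\eps=\eps^{-2}\Big(1-\cos\frac{\pi k\eps}{1+\eps}\Big),
\]
and $\la^\eps_k\to\la_k$ as $\eps\to0$. Dynkin's formula gives
\begin{equation}\label{X}
X_k(t)=X_k(0)+\int_0^t\big[-\la_k^\eps X_k(s)+j\phi_k(r_0)-j\phi_k(R^\eps_s)\big]\,ds
+I(t)+M_k(t).
\end{equation}
Here $M_k$ is a martingale, and $I(t)=j\int_0^t\one_{\mu_s=0}\,ds$ corrects for the
absence of removals when the system is empty, in which case $\phi_k(R^\eps_s)=1$.

\smallskip
$\bullet$ \emph{The error terms.} In macroscopic time the walks jump at total rate at
most $\eps^{-3}X_0$, and each jump changes $X_k$ by at most $\pi k\eps^2$. Births and
deaths occur at total rate at most $2j/\eps$ and change $X_k$ by at most $\eps$. By
Doob's inequality and \eqref{mass},
\[
E\|M_k\|^2\le4E\,M_k(T)^2\le4T\eps\,(\pi^2k^2c+2j)\longrightarrow0 .
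\]
For $k=0$, \eqref{X} reads $X_0(t)=X_0(0)+I(t)+M_0(t)$. Thus $I(t)\le-M_0(t)$ whenever
$\mu_t=0$. Since $I$ is continuous and grows only at such times, $\|I\|\le\|M_0\|$.

\smallskip
$\bullet$ \emph{Cancellation of the removals.} We subtract from \eqref{X} the identity
\eqref{Y} for the path $R^\eps$. The terms containing $R^\eps$ cancel, and we are left
with
\begin{gather*}
\theta_t(\phi_k)=e_k(t)-\la_k\int_0^t\theta_s(\phi_k)\,ds,\\
e_k(t)=\theta_0(\phi_k)+(\la_k-\la_k^\eps)\int_0^tX_k(s)\,ds
+jt\big(\phi_k(r_0)-1\big)+I(t)+M_k(t).
\end{gather*}
By \eqref{init}, $\mu_0$ converges weakly to $\rin$, so $\theta_0(\phi_k)\to0$. Also
$r_0\to0$. With the previous bounds this gives $E\|e_k\|\to0$. By Gronwall's lemma
$\|\theta(\phi_k)\|\le e^{\la_kT}\|e_k\|$, hence $E\|\theta(\phi_k)\|\to0$ for each
$k\ge0$.

\smallskip
$\bullet$ \emph{From cosines to intervals.} The $\phi_k$ span a dense subspace of
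$C([0,1])$, and the total variation of $\theta_t$ is at most $\|X_0\|+C_0$. By
\eqref{mass} we conclude that $E\|\theta(\phi)\|\to0$ for every continuous $\phi$.

Fix $n\ge1$. Let $\chi_i$ be equal to $0$ up to $(i-1)/n$, to $1$ from $i/n$ on, and
linear in between. If $r\in[i/n,(i+1)/n]$, then $\chi_{i+2}\le\one_{[r,1]}\le\chi_i$ on
$[0,1]$, and $\int_0^1(\chi_i-\chi_{i+2})\le2/n$. Since $\mu_t$ is a positive measure
and $|\rho^{R^\eps}|\le C_0$,
\[
\theta_t(\chi_{i+2})-\frac{2C_0}n\le\theta_t([r,1])\le\theta_t(\chi_i)+\frac{2C_0}n .
\]
Therefore $\eta_\eps\le\sum_{i=0}^{n+1}\|\theta(\chi_i)\|+2C_0/n$. We take
expectations, let $\eps\to0$ and then $n\to\infty$. \qed

\section{Mass transport inequalities}\label{sec:barriers}

The barriers correspond to charging the player of \eqref{U} in installments of size
$j\delta$. For the lower barrier an installment is due at the beginning of each period
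of length $\delta$, and for the upper barrier at its end.

\begin{proposition}[Bounds by the barriers]\label{prop:bar}
Let $\delta$ be admissible and $f_n^\pm=F(\cdot\,;S^{(\delta,\pm)}_{n\delta})$. Then for
all $n\ge0$, pointwise on $[0,1]$,
\[
f_n^-\le U(\cdot,n\delta)\le f_n^+\le f_n^-+j\delta .
\]
\end{proposition}

\noindent{\bf Proof.} For bounded Borel functions $f\ge0$ on $[0,1]$ define
\[
Qf(r)=\EE_r[f(B_\delta)],\qquad Cf(r)=\big(f(r)-j\delta\,\one_{0<r<1}\big)_+ .
\]
Definition \ref{def:barriers} gives $F(\cdot\,;K^{(\delta)}u)=CF(\cdot\,;u)$. Together
with \eqref{dual} this shows that
\[
f_n^-=(CQ)^nU_0,\qquad f_n^+=(QC)^nU_0 .
\]
Both $Q$ and $C$ preserve the pointwise order, and $f-j\delta\le Cf\le f$. So
\[
f_n^+-j\delta\le Cf_n^+=(CQ)^nCU_0\le(CQ)^nU_0=f_n^- ,
\]
which is the last inequality. For the other two we fix $r$ and put $t=n\delta$ and
$Z_k^\pm=f^\pm_{n-k}(B_{k\delta})$, so that $Z^\pm_0=f^\pm_n(r)$ and
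$Z_n^\pm=U_0(B_t)$.

\smallskip
$\bullet$ \emph{Lower barrier.} By the Markov property, for $k<n$,
\[
Z_k^-=\big(\EE_r[Z^-_{k+1}\,|\,\mathcal F_{k\delta}]-j\delta\,\one_{\tau>k\delta}\big)_+ .
\]
Let $\kappa$ be the first $k<n$ with $Z_k^-=0$, and $\kappa=n$ if there is none. Put
$\si=\kappa\delta$, so that $Z^-_\kappa=U_0(B_t)\one_{\si=t}$. On $\{\kappa>k\}$ the
positive part can be dropped, hence
$\EE_r[(Z^-_{k+1}-Z^-_k)\one_{\kappa>k}]=j\delta\,\PP_r[\si\wedge\tau>k\delta]$. Summing
over $k$,
\[
f_n^-(r)=\EE_r\Big[U_0(B_t)\one_{\si=t}
-j\delta\sum_{k=0}^{n-1}\one_{\si\wedge\tau>k\delta}\Big]\le U(r,t),
\]
because $\delta$ times the sum is at least $\si\wedge\tau$.

\smallskip
$\bullet$ \emph{Upper barrier.} Now, for $1\le k\le n$,
\[
Z^+_{k-1}=\EE_r\big[(Z_k^+-j\delta\,\one_{\tau>k\delta})_+\,\big|\,
\mathcal F_{(k-1)\delta}\big].
\]
For any stopping time $\si\le t$ it follows that
\[
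\EE_r\big[Z^+_{k-1}\one_{\si\ge(k-1)\delta}\big]\ge
\EE_r\big[(Z^+_k-j\delta\,\one_{\tau>k\delta})\,\one_{\si\ge k\delta}\big].
\]
Summing over $k$,
\[
f_n^+(r)\ge\EE_r\Big[U_0(B_t)\one_{\si=t}
-j\delta\sum_{k=1}^{n}\one_{\si\ge k\delta,\ \tau>k\delta}\Big].
\]
Here $\delta$ times the sum is at most $\si\wedge\tau$. Taking the supremum over $\si$
we get $f_n^+(r)\ge U(r,t)$. \qed

\section{Hydrodynamic limit}\label{sec:hydro}

\noindent{\bf Proof of Theorem \ref{thm:hydro}.} Fix $T>0$. In every realization of the
process, $F(r;\mu_t)$ is non negative and vanishes for $r>R^\eps_t$. So the path
$R^\eps$ satisfies \eqref{hyp} with $\eta=\eta_\eps$. By Proposition \ref{prop:stab},
on $[0,1]\times[0,T]$,
\begin{equation}\label{final}
|V^{R^\eps}(r,t)-U(r,t)|\le\eta_\eps,\qquad |F(r;\mu_t)-U(r,t)|\le2\eta_\eps .
\end{equation}

$\bullet$ \emph{The density.} By Proposition \ref{prop:lin} we can choose $\eps_n\to0$,
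and one realization for each $n$, with $\eta_{\eps_n}\to0$. Call $R^n$ the corresponding
paths. By Lemma \ref{lem:reg} and the Ascoli--Arzel\`a theorem, a subsequence of
$w^{R^n}$ converges uniformly on $[0,1]\times[0,T]$ to a continuous function $w$ with
$w(\cdot,0)=0$. Define
\[
\rho(\cdot,t)=G_t*\rin+w(\cdot,t).
\]
Then $|\rho|\le C_0$ and $\rho$ is continuous for $t>0$. If $\rin$ is continuous, so is
$G_t*\rin$ up to $t=0$, and hence so is $\rho$.

The first bound in \eqref{final} gives $F(r;\rho(\cdot,t))=U(r,t)$. Thus
$\rho=-\partial_rU$ for $t>0$. In particular $\rho$ does not depend on $T$ or on the
choices made, and it is defined for all times. The same bound shows that $U$ is a
uniform limit of the continuous functions $V^{R^n}$. So $U(r,t)\to U_0(r)$ as $t\to0$,
which completes \eqref{rhoU}. By the second bound, $U(\cdot,t)$ is a limit of non
increasing functions, hence $\rho\ge0$.

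$\bullet$ \emph{Convergence.} We have $\eps F_\eps(x;\xi_{\eps^{-2}t})=F(r_x;\mu_t)$ and
$|U(r_x,t)-U(\eps x,t)|\le C_0\eps$. By \eqref{final} the supremum in \eqref{hydro} is
at most $2\eta_\eps+C_0\eps$, which tends to $0$ in mean by Proposition \ref{prop:lin}.
\qed

\bigskip

\noindent{\bf Proof of Theorem \ref{thm:char}.} By \eqref{rhoU} and Proposition
\ref{prop:bar}, $\rho$ separates the barriers, and this implies
$S^{(\delta,-)}_t\le\rho(\cdot,t)\le S^{(\delta',+)}_t$. Suppose that $u$ separates
them too. At $t=0$ both functions equal $\rin$. Given $t>0$, the value $\delta=t/n$ is
admissible for large $n$. Both $F(\cdot\,;u(\cdot,t))$ and $U(\cdot,t)$ then lie between
$f_n^-$ and $f_n^-+jt/n$. Letting $n\to\infty$ we see that they coincide, so
$u(\cdot,t)=\rho(\cdot,t)$ almost everywhere. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{thm:noedge}.} Take the constant path $R\equiv1$. By
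the reflection principle,
\[
\PP_r[\tau>s]\le\PP\big[|W_s|<1-r\big]\le(1-r)\sqrt{2/(\pi s)},
\]
where $W$ is a standard Brownian motion started at $0$. Integrating in $s$ we get
$\EE_r[t\wedge\tau]\le(1-r)\sqrt{8t/\pi}$. Also
$\EE_r[U_0(B_t)]\ge\alpha\,\EE_r[1-B_t]=\alpha(1-r)$. So by \eqref{FK}, for
$t\le T:=\pi\alpha^2/(32j^2)$,
\[
V^R(r,t)\ge(1-r)\big(\alpha-j\sqrt{8t/\pi}\big)\ge\frac\alpha2\,(1-r).
\]
The first condition in \eqref{hyp} thus holds with $\eta=0$, and the second is void.
Proposition \ref{prop:stab} gives $U=V^R$, that is $\rho=\rho^R$, for $0<t\le T$. This
is the stated formula. Finally $\rho(1,t)=\lim_{r\to1}U(r,t)/(1-r)\ge\alpha/2$. \qed

\begin{thebibliography}{99}

\bibitem{Atar} R. Atar, \emph{A weak formulation of free boundary problems and its
application to hydrodynamic limits of particle systems with selection},
arXiv:2011.07535.

\bibitem{AB} R. Atar, A. Budhiraja, \emph{On free boundary problems for the Atlas
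model}, arXiv:2507.15479.

\bibitem{BF} J. B\'erard, B. Fr\'enais, \emph{Hydrodynamic limit of $N$-branching
Markov processes}, arXiv:2311.12453.

\bibitem{BBNP} J. Berestycki, \'E. Brunet, J. Nolen, S. Penington, \emph{A free boundary
problem arising from branching Brownian motion with selection}, arXiv:2005.09384.

\bibitem{bees} J. Berestycki, \'E. Brunet, J. Nolen, S. Penington, \emph{Brownian bees
in the infinite swarm limit}, arXiv:2006.06486.

\bibitem{CDGP} G. Carinci, A. De Masi, C. Giardin\`a, E. Presutti, \emph{Hydrodynamic
limit in a particle system with topological interactions}, Arab. J. Math. {\bf 3}
(2014), 381--417; arXiv:1307.6385.

\bibitem{book} G. Carinci, A. De Masi, C. Giardin\`a, E. Presutti, \emph{Free Boundary
Problems in PDEs and Particle Systems}, SpringerBriefs in Mathematical Physics
{\bf 12}, Springer, 2016.

\bibitem{CG} J. Crank, R. S. Gupta, \emph{A moving boundary problem arising from the
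diffusion of oxygen in absorbing tissue}, J. Inst. Math. Appl. {\bf 10} (1972), 19--33.

\bibitem{DFP} A. De Masi, P. A. Ferrari, E. Presutti, \emph{Symmetric simple exclusion
process with free boundaries}, arXiv:1304.0701.

\bibitem{DFPS} A. De Masi, P. A. Ferrari, E. Presutti, N. Soprano-Loto,
\emph{Hydrodynamics of the $N$-BBM process}, arXiv:1707.00799.

\bibitem{EJ} E. Ekstr\"om, S. Janson, \emph{The inverse first-passage problem and
optimal stopping}, Ann. Appl. Probab. {\bf 26} (2016); arXiv:1508.07827.

\bibitem{PS} G. Peskir, A. Shiryaev, \emph{Optimal Stopping and Free-Boundary Problems},
Birkh\"auser, 2006.

\bibitem{Sieg} D. Siegmund, \emph{The equivalence of absorbing and reflecting barrier
problems for stochastically monotone Markov processes}, Ann. Probab. {\bf 4} (1976),
914--924.

\bibitem{vM} P. van Moerbeke, \emph{Optimal stopping and free boundary problems}, Rocky
Mountain J. Math. {\bf 4} (1974), no.~3.

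\end{thebibliography}

\end{document}
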